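\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ov}[1]{\overline{#1}}

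\begin{document}
\title{Favorable abelian surfaces without Honda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11G10; Secondary 14L15, 11R37, 11S15}
\keywords{semistable abelian variety, group scheme, Kummer theory, conductor}

\begin{abstract}
Let $A$ be a favorable abelian surface of prime conductor $N$. Under a ray class condition on a field of degree $10$, Brumer and Kramer proved that a semistable abelian variety of conductor $N^d$ whose $2$-torsion is filtered by $d$ copies of $A[2]$ is isogenous to $A^d$. We give a short proof of their theorem that uses no classification of group schemes and no machine computation. The main point is that, over $\Z_2$, an extension of finite flat group schemes killed by $2$ is described by the square root of a function congruent to $1$ modulo $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

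Consider the semistable abelian varieties over $\Q$ with good reduction outside a prime $N$. In each dimension they fall into finitely many isogeny classes \cite{Falt}, and every non-zero one is bad at $N$ \cite{Abr,Fon}. For certain small $N$, Schoof \cite{Sch2} finds them all by means of discriminant bounds; see \cite{CG} for a recent account of his method.

Brumer and Kramer \cite{BK2} reach much larger $N$ by prescribing the constituents of the $2$-torsion. They deduce that the abelian surfaces of conductor $277$ form one isogeny class, which together with \cite{BPP} settles their paramodular conjecture \cite{BK1} at that level. Their theorem concerns the following surfaces.

\begin{Def}
An abelian surface $A_{/\Q}$ of odd prime conductor $N$ is {\em favorable} if $\Q(A[2])$ is the Galois closure of a quintic field $F_0$ of discriminant $\pm 16N$ in which $2$ is totally ramified.
\end{Def}

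Fix such a surface and put $E=A[2]$, $F=\Q(E)$ and $G=\Gal(\ov{\Q}/\Q)$. The elementary facts below are also the starting point of \cite{BK2}.

\begin{prop}\label{basic}
Let $\Gal(F/\Q)$ act on the five embeddings of $F_0$.
\begin{enumerate}[{\rm i)}]
\item The completion of $F$ over $2$ is $L=\Q_2(\zeta,\pi)$, where $\zeta$ has order $5$ and $\pi^5=2$. The decomposition group is doubly transitive and the inertia group is generated by a $5$-cycle.
\item Inertia over $N$ is generated by a transposition, and $\Gal(F/\Q)=\cS_5$.
\item $E$ is isomorphic to the module of vectors of sum zero in $\F_2^5$. It is simple under a $5$-cycle, the fixed space of a transposition has dimension $3$, and $\End_G(E)=\F_2$.
\end{enumerate}
\end{prop}

\begin{proof}
i) A totally ramified quintic extension of $\Q_2$ is tame, and units of $\Z_2$ are fifth powers. So the completion of $F_0$ is $\Q_2(\pi)$. Its Galois closure $L$ has ramification index $5$ and residue field $\F_{16}$, and $\Gal(L/\Q_2)$ permutes the $\zeta^i\pi$ by all affine maps of $\Z/5$.

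ii) The primes of $F_0$ over $N$ satisfy $0<\sum f(e-1)\le \ord_N(16N)=1$, so the orbits of inertia have sizes $2,1,1,1$. No proper subgroup of $\cS_5$ contains both a transposition and a $5$-cycle.

iii) A $5$-cycle acts non-trivially on $E$, hence irreducibly, since $2$ has order $4$ modulo $5$. By (ii) and Theorem \ref{mono} below, a transposition $s$ fixes a hyperplane of $E$. It fixes no more, as $\cS_5$ acts faithfully. The group $\cS_4$ is generated by three transpositions and so fixes a non-zero vector. This gives a surjection $\F_2^5\to E$, which kills the invariant vector $(1,1,1,1,1)$ and is therefore bijective on the vectors of sum zero. Finally, the division ring $\End_G(E)$ acts on the line $(s-1)E$, so it is $\F_2$.
\end{proof}

The {\em pair-resolvent} $K$ is the subfield of $F$ fixed by the stabilizer of an unordered pair of letters. It has degree $10$ and, by double transitivity, a single prime $\gp$ over $2$. Let $rk_a$ be the dimension of the space of characters $\Gal(\ov{\Q}/K)\to\F_2$ of conductor dividing $\gp^a\infty$, where $\infty$ is the product of the real places.

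\begin{theo}[Brumer--Kramer]\label{main}
Let $A$ be a favorable abelian surface of conductor $N$, with $rk_2=0$ and $rk_4\le 1$. Let $B_{/\Q}$ be a semistable abelian variety of dimension $2d$ and conductor $N^d$. If $B[2]$ is filtered by copies of $A[2]$, then $B$ is isogenous to $A^d$. In particular, $B$ is isogenous to $A$ when it is a surface.
\end{theo}

The proof in \cite{BK2} classifies extensions of group schemes by Honda systems, finds their fields of points with Witt covectors and tabulates the resulting cocycles. These are compared with a list of global Galois groups obtained with Magma, and the conclusion comes from Schoof's theorem on $p$-divisible groups \cite[Theorem 8.3]{Sch2}. The sequel \cite{BK3} on threefolds follows the same plan. We need none of these steps and assume no result of \cite{BK2}. The general theorems that we do use are stated in \S\ref{Review}.

In \S\ref{Lifting}, we construct maps between the Tate modules of $A$ and $B$ one layer at a time. The obstructions lie in $H^1(G,\End E)$. This is the usual cocycle argument of deformation theory \cite{Maz} and of the Faltings--Serre method \cite[\S2]{BPP}, with the flatness condition of \cite{Ram}.

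The new ingredient is Proposition \ref{theta} in \S\ref{Local}. It produces Kummer generators for an extension killed by $2$ directly from the commutativity of the group laws. Their leading term gives all the information needed at $2$. In \S\ref{Global}, we view $\End E$ as a space of $5\times5$ matrices. The symmetric ones form the permutation module on pairs, so Shapiro's lemma leads to quadratic characters of $K$, and the obstructions vanish.

The conductor bound $4$, the need to single out the extensions that attain it, and the descent to $K$ are due to Brumer and Kramer. Their paper also has local results for odd $p$ and a converse to its vanishing criterion. These are not needed for Theorem \ref{main} and are not treated here.

Write $G_k$ for the absolute Galois group of a field $k$. Cohomology is continuous and group schemes are commutative. Fix an embedding of $\ov{\Q}$ in $\ov{\Q}_2$, so that $G_L\subset G_{\Q_2}\subset G$. Let $\sigma$ be the generator of inertia in $\Gal(L/\Q_2)$ with $\sigma\pi=\zeta\pi$, and label the five letters by $\Z/5$ so that $\sigma$ acts by $i\mapsto i+1$.

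\section{Some standard facts}\label{Review}

Let $\T_2(C)$ denote the $2$-adic Tate module of an abelian variety $C_{/\Q}$.

\begin{theo}[Grothendieck {\cite[Exp.~IX, \S\S3--4]{Gro}}]\label{mono}
Let $n$ be the conductor exponent of $C$ at a prime $p$. If $n=0$, the reduction at $p$ is good, and if $n=1$, it is semistable. If $p$ is odd and $C$ is semistable at $p$, then inertia at $p$ acts on $\T_2(C)$ through its maximal pro-$2$ quotient $\Z_2$. For a topological generator $\tau$ of this quotient, $\tau-1$ has square zero and rank $n$.
\end{theo}

\begin{theo}[Faltings {\cite[\S5]{Falt}}]\label{Faltings}
For abelian varieties $C$ and $C'$ over $\Q$, the natural map $\Hom_\Q(C,C')\otimes\Z_2\to\Hom_G(\T_2(C),\T_2(C'))$ is bijective.
\end{theo}

Call a finite Galois module {\em flat} if its restriction to $G_{\Q_2}$ is the generic fiber of a finite flat group scheme over $\Z_2$. Schematic closure gives the following.

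\begin{lem}[{\cite[\S2.1]{Ray}}]\label{closure}
An exact sequence $0\to U\to W\to X\to 0$ of $G_{\Q_2}$-modules with $W$ flat is the generic fiber of an exact sequence $0\to\cU\to\cW\to\cX\to0$ of finite flat group schemes over $\Z_2$.
\end{lem}

Here $\cW$ is a $\cU$-torsor over $\cX$, and $2$ kills $\cW$ if it kills $W$. By the Lemma, every subquotient of $C[2^n]$ is flat when $C$ has good reduction at $2$.

Put $M=\End_{\F_2}(E)$, with $G$ acting by conjugation. Extensions $0\to E\to W\to E\to0$ of $\F_2[G]$-modules are classified by $H^1(G,M)$: a linear section $\eta\colon E\to W$ gives the cocycle $c(g)=g\eta g^{-1}-\eta$. The restriction of $c$ to $G_L$ is a homomorphism depending only on the class of $c$.

\begin{Def}
A class in $H^1(G,M)$ is {\em admissible} if:
\begin{enumerate}
\item[{\bf A1.}] its restriction to the inertia group at each place over an odd prime is zero;
\item[{\bf A2.}] the corresponding extension $W$ is flat.
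\end{enumerate}
\end{Def}

\section{Lifting homomorphisms}\label{Lifting}

Let $B$ be as in Theorem \ref{main} and put $T=\T_2(A)$, $T'=\T_2(B)$. The filtration of $B[2]$ gives $G$-stable lattices
$$
T'=\Lambda_0\supset\Lambda_1\supset\Lambda_2\supset\cdots \quad\text{with}\quad \Lambda_i/\Lambda_{i+1}\simeq E \quad\text{and}\quad \Lambda_{i+d}=2\Lambda_i.
$$
The quotients $V_i=T'/\Lambda_i$ lie in exact sequences $0\to E\to V_{i+1}\to V_i\to0$.

\begin{lem}\label{inertia}
Let $\cI\subset G$ be an inertia group over $N$. Every $G$-homomorphism $\varphi\colon T\to V_i$ lifts to an $\cI$-homomorphism $T\to V_{i+1}$.
\end{lem}

\begin{proof}
Put $\nu=\tau-1$, as in Theorem \ref{mono}, and let $k_i$ be the length of $V_i^{\cI}$. Since $\dim E^{\cI}=3$, we have $k_{i+1}\le k_i+3$, with equality exactly when $V_{i+1}^{\cI}\to V_i^{\cI}$ is onto. The kernel of $\nu$ on $T'$ is a direct summand of rank $3d$, so $k_{nd}\ge 3nd$ for all $n$. As $k_0=0$, equality holds at every step.

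On $T$, the kernel of $\nu$ is a direct summand of rank $3$. Let $x$ generate a complement. Then $\nu x$ lies in $\ker\nu$, but not in $2T$, since $\nu\ne0$ on $E$. Hence $T$ has a basis $x,\nu x,y_1,y_2$ with $\nu y_j=0$. Send $x$ to any lift $v$ of $\varphi(x)$, send $\nu x$ to $\nu v$, and send $y_j$ to a lift of $\varphi(y_j)$ in $V_{i+1}^{\cI}$. This map lifts $\varphi$ and commutes with $\nu$, because $\nu^2=0$.
\end{proof}

\begin{prop}\label{criterion}
If every admissible class is zero, then $B$ is isogenous to $A^d$.
\end{prop}

\begin{proof}
Given $\varphi$ in $\Hom_G(T,V_i)$, choose a $\Z_2$-linear lift $\tilde\varphi\colon T\to V_{i+1}$. Then $c(g)=g\tilde\varphi g^{-1}-\tilde\varphi$ is a cocycle with values in $\Hom(T,E)=M$. Its class is independent of the lift, and is zero exactly when some lift is $G$-equivariant.

This class satisfies {\bf A1}, by Lemma \ref{inertia} at $N$ and by good reduction at the other odd primes. For {\bf A2}, consider the $G$-stable lattice
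$$
\Lambda=\{(t,t')\in T\times T' \mid \varphi(t)=t' \bmod \Lambda_i\},
$$
of finite index in $\T_2(A\times B)$. Its quotient by $0\times\Lambda_{i+1}$ is an extension of $T$ by $E$ with the linear section $t\mapsto(t,\tilde\varphi(t))$. Reducing this quotient modulo $2$ gives an extension $W$ of $E$ by $E$ with cocycle $c$. As a finite quotient of $\Lambda$, the module $W$ is a subquotient of some $(A\times B)[2^n]$, and so it is flat.

Thus each map $\Hom_G(T,V_{i+1})\to\Hom_G(T,V_i)$ is onto, with kernel $\End_G(E)=\F_2$. In the limit, $\Hom_G(T,T')$ maps onto $\Hom_G(T,V_d)$, which has order $2^d$ and is killed by $2$. By Theorem \ref{Faltings}, $\Hom_\Q(A,B)$ has rank at least $d$. Since $\End_\Q(A)\otimes\F_2$ embeds in $\End_G(E)$, we have $\End_\Q(A)=\Z$. So $A$ is simple and occurs at least $d$ times in $B$ up to isogeny. Compare dimensions to conclude.
\end{proof}

\section{The local theory at 2}\label{Local}

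\subsection{Kummer generators}
For a finite flat group scheme $\cX$ over $\Z_2$, write $R_\cX=\Z_2\oplus J_\cX$ for its affine algebra, where $J_\cX$ is the augmentation ideal. Identities between functions are written on points with values in an arbitrary $\Z_2$-algebra.

\begin{prop}\label{theta}
Let $0\to\cU\to\cW\to\cX\to0$ be an exact sequence of finite flat group schemes over $\Z_2$ killed by $2$. Write $\ov{w}$ for the image in $\cX$ of a point $w$ of $\cW$, and let $\cY$ be the Cartier dual of $\cU$. There are an invertible function $\theta$ on $\cW\times\cY$ and an element $f$ of $J_\cX\otimes J_\cY$ such that
\begin{align}
\theta(w+u,y)&=y(u)\,\theta(w,y)\qquad\text{for $u$ in $\cU$},\label{law}\\
\theta(w,y)^2&=1+2f(\ov{w},y).\label{square}
\end{align}
\end{prop}

\begin{proof}
Put $R=R_\cX\otimes R_\cY$. The functions satisfying \eqref{law} form an $R$-module whose formation commutes with flat base change. After a faithfully flat base change, the $\cU$-torsor $\cW\times\cY\to\cX\times\cY$ has a section $w_0$, and the module is freely generated by the invertible function $w_0+u\mapsto y(u)$. By descent, the original module is locally free of rank one, hence free, as $R$ is semilocal. A generator $\theta$ is an invertible function, since it becomes one after the base change. We {\em normalize} $\theta$ by replacing it with
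$$
\frac{\theta(w,y)\,\theta(0,0)}{\theta(w,0)\,\theta(0,y)}.
$$
This preserves \eqref{law} and gives $\theta(w,0)=\theta(0,y)=1$.

By \eqref{law}, the quotients
$$
h_1(\ov{w},\ov{w}';y)=\frac{\theta(w,y)\,\theta(w',y)}{\theta(w+w',y)}
\quad\text{and}\quad
h_2(\ov{w};y,y')=\frac{\theta(w,y)\,\theta(w,y')}{\theta(w,y+y')}
$$
are unchanged when $w$ or $w'$ is translated by $\cU$. So they are functions on $\cX\times\cX\times\cY$ and $\cX\times\cY\times\cY$. The first is symmetric in $\ov{w},\ov{w}'$ and the second in $y,y'$. Since $2w=0$ and $2y=0$, the function $\theta^2$ comes from the unit $\kappa$ of $R$ given by
\begin{equation}\label{twoways}
\kappa(x,y)=h_1(x,x;y)=h_2(x;y,y).
\end{equation}

We claim that $\kappa$ is a square modulo $2$. Let $\ov{R}_\cX=R_\cX/2R_\cX$ and let $\Sigma_\cX$ be its $\F_2$-subspace of squares, and likewise for $\cY$. In terms of a basis $e_i$ of $R_\cX$, we have $h_1=\sum e_i\otimes e_j\otimes b_{ij}$ with $b_{ij}=b_{ji}$ in $R_\cY$. Therefore
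$$
\kappa=\sum_{i,j} e_ie_j\otimes b_{ij}\equiv\sum_i e_i^2\otimes b_{ii}\pmod 2.
$$
The same argument applies to $h_2$, so the reduction of $\kappa$ lies in
$$
(\Sigma_\cX\otimes\ov{R}_\cY)\cap(\ov{R}_\cX\otimes\Sigma_\cY)=\Sigma_\cX\otimes\Sigma_\cY.
$$
A sum of squares is a square in characteristic $2$, and the claim follows.

Write $\kappa\equiv r^2\pmod{2R}$. Then $r$ is a unit, as $2$ lies in every maximal ideal of $R$. Replace $\theta$ by $\theta/r$ and normalize again. Now $\theta^2=1+2f$ with $f$ in $R$, and $2f(x,0)=2f(0,y)=0$. Since $R_\cX$ and $R_\cY$ are torsion-free, $f(x,0)=f(0,y)=0$. This says that $f$ is in $J_\cX\otimes J_\cY$.
\end{proof}

\begin{Rem}
The functions $h_1$ and $h_2$ are the cocycles of a biextension of $\cX\times\cY$ by $\mathbb{G}_m$, in the sense of Mumford \cite{Mum}. The passage from extensions to biextensions is classical \cite[Exp.~VII, VIII]{Gro}. What we add is the use of \eqref{twoways} modulo $2$.
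\end{Rem}

\subsection{The leading term}
Extend each endomorphism of $E$ to $\F_2^5$ by letting it kill $(1,1,1,1,1)$. This identifies $M$ with the space of matrices $(m_{ij})_{i,j\in\Z/5}$ over $\F_2$ whose rows and columns have sum zero, and $G$ acts by permuting the indices. Denote the image of $\zeta$ in $\cO_L/\pi=\F_{16}$ again by $\zeta$, and put
$$
z=(\zeta^{i+j})_{i,j}\in M\otimes\F_{16}.
$$
Linear maps on $M$ are extended $\F_{16}$-linearly when applied to $z$.

\begin{prop}\label{leading}
Let $c$ be the cocycle of a flat extension $W$ of $E$ by $E$ killed by $2$. There is an element $\alpha$ of $\F_{16}$ such that, for every linear form $\lambda\colon M\to\F_2$, the character $\lambda\circ c$ of $G_L$ has conductor exponent $4$ if $\alpha\lambda(z)\ne0$, and at most $2$ otherwise.
\end{prop}

\begin{proof}
Apply Lemma \ref{closure} and Proposition \ref{theta} to $W$. We have $\cX(\cO_L)=E$. The dot product is invariant and non-degenerate on $E$, so we may also identify $\cY(\cO_L)$ with $E$, letting $Q$ stand for the character $u\mapsto(-1)^{Q\cdot u}$. Take $P,Q$ in $E$ and a point $w$ of $W$ over $P$. For $g$ in $G_L$, \eqref{law} gives
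$$
g(\theta(w,Q))=\theta(w+c(g)P,\,Q)=(-1)^{Q\cdot c(g)P}\,\theta(w,Q).
$$
By \eqref{square}, the character $g\mapsto Q\cdot c(g)P$ has Kummer generator $1+2f(P,Q)$.

Let $a$ be in $J$, where $J$ is $J_\cX$ or $J_\cY$. The points $\sigma P$ and $P$ have the same reduction modulo $\pi$, so all of $E=(\sigma-1)E$ reduces to the origin. Thus $\pi$ divides $a(P)$. Since the function $a(x+x')-a(x)-a(x')$ lies in $J\otimes J$, the map
$$
E\to\F_{16},\qquad P\mapsto a(P)/\pi \bmod \pi
$$
is additive. It turns $\sigma$ into multiplication by $\zeta$, because $a(\sigma P)=\sigma(a(P))$. The non-zero map $\ell(P)=\sum\zeta^iP_i$ has the same two properties. Such a map is determined by its value on any non-zero vector, as $E$ is simple under $\sigma$. Hence $a(P)/\pi \bmod \pi$ is a constant multiple of $\ell(P)$.

Since $f$ is in $J_\cX\otimes J_\cY$ and $2=\pi^5$, there is now a constant $\alpha$ in $\F_{16}$ with
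$$
1+2f(P,Q)\equiv1+\alpha\,\ell(P)\ell(Q)\,\pi^7\pmod{\pi^8}\qquad\text{for all $P,Q$ in $E$}.
$$
Note that $\ell(P)\ell(Q)=Q\cdot zP$. Every $\lambda$ is a sum of forms $m\mapsto Q\cdot mP$. Multiplying the corresponding units gives a Kummer generator for $\lambda\circ c$ congruent to $1+\alpha\lambda(z)\pi^7$ modulo $\pi^8$. Its conductor is given by Lemma \ref{cond}.
\end{proof}

\begin{Rem}
Kummer generators of this shape are obtained from Honda parameters in \cite[\S5.3]{BK2}, where the corner $\gamma_9$ plays the part of $z$. An earlier conductor bound, for extensions of a group scheme of order $4$ by itself, is \cite[Proposition 6.4]{Sch1}.
\end{Rem}

\section{Global consequences}\label{Global}

Let $S$ be the module of symmetric matrices in $M$, and $S'$ the submodule of those with zero diagonal. The ten entries $m_{ij}=m_{ji}$ with $i\ne j$ are free coordinates on $S$, since the row sums determine the diagonal. So $S$ is the permutation module on unordered pairs.

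\begin{lem}\label{split}
There is a decomposition of $G$-modules $S=S'\oplus S''$ in which both components of $z$ are non-zero. The map $m\mapsto m+m^t$ gives an exact sequence
\begin{equation}\label{seq}
0\to S\to M\to S'\to0.
\end{equation}
\end{lem}

\begin{proof}
The diagonal of a matrix in $S$ has sum zero, because the other entries cancel in pairs. So taking the diagonal is a map $S\to E$ with kernel $S'$. For $a$ in $E$, the matrix in $S$ with off-diagonal entries $a_i+a_j$ has diagonal $a$. This gives an equivariant section, whose image we call $S''$. The diagonal $(\zeta^{2i})$ of $z$ is not zero, and the $(0,1)$ entry of the $S'$-component of $z$ is $\zeta+1+\zeta^2\ne0$.

The map $m\mapsto m+m^t$ has kernel $S$ and takes values in $S'$. It is onto because $M$, $S$ and $S'$ have dimensions $16$, $10$ and $6$.
\end{proof}

\begin{Not}
Let $H_a$ be the space of classes $[b]$ in $H^1(G,S)$ such that:
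\begin{enumerate}[i)]
\item $[b]$ restricts to zero in $H^1(\cI,S)$ for each inertia group $\cI$ over an odd prime;
\item for each linear form $\lambda$ on $S$, the character $\lambda\circ b$ of $G_L$ has conductor exponent at most $a$.
\end{enumerate}
The projections of $S$ onto $S'$ and $S''$ carry $H_a$ into itself.
\end{Not}

\begin{lem}\label{Shapiro}
We have $\dim H_a\le rk_a$.
\end{lem}

\begin{proof}
Take $G_K$ to be the stabilizer of $\{0,1\}$. Shapiro's lemma identifies $H^1(G,S)$ with $\Hom(G_K,\F_2)$, sending $[b]$ to the character $\chi(g)=b(g)_{01}$. An element of $G_K$ does not change the $(0,1)$ entry of a symmetric matrix, so (i) shows that $\chi$ is unramified at all odd primes. Since $5$ does not divide $[F:K]=12$, the extension $L/K_\gp$ is unramified. The conductor exponent of $\chi$ at $\gp$ therefore equals that of its restriction to $G_L$, which is at most $a$ by (ii).
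\end{proof}

\begin{prop}\label{vanish}
If $rk_2=0$ and $rk_4\le1$, then every admissible class is zero.
\end{prop}

\begin{proof}
By Lemma \ref{Shapiro}, $H_2=0$ and $\dim H_4\le1$. Let $[c]$ be admissible and let $\alpha$ be as in Proposition \ref{leading}. Write $\partial m$ for the coboundary $g\mapsto g(m)-m$.

\smallskip

{\em We may take $c$ to be symmetric.} Since $z+z^t=0$, Proposition \ref{leading} and {\bf A1} put the class of $c+c^t$ in $H_2=0$. As $S'$ is a direct summand of $S$, this class is zero in $H^1(G,S')$. By \eqref{seq}, we can choose $c$ in its class to have values in $S$.

\smallskip

{\em We may take $c$ to represent an element of $H_4$.} Condition (ii) holds by Proposition \ref{leading}. Inertia over an odd prime other than $N$ acts trivially on $M$, so $c$ vanishes on it. The inertia groups over $N$ are conjugate, and it suffices to treat one, say $\cI$, acting through $s=(01)$. By {\bf A1}, $c=\partial m$ on $\cI$ for some $m$ in $M$.

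Let $n$ be the matrix in $M$ with $n_{ij}=1$ exactly when $j-i$ is $1$ or $2$ in $\Z/5$. All off-diagonal entries of $n+n^t$ are $1$, so $G$ fixes $n+n^t$ and $\partial n$ has values in $S$. Adding $\partial n$ to $c$ and $n$ to $m$ if necessary, we arrange that $m_{01}=m_{10}$. The element $s(m)-m$ of $S$ is fixed by $s$, and its coordinates now vanish at every pair fixed by $s$, namely $\{0,1\}$ and the pairs in $\{2,3,4\}$. Since $S$ is the permutation module on pairs, it follows that $s(m)-m=s(m')-m'$ for some $m'$ in $S$. Thus $c=\partial m'$ on $\cI$, and (i) holds.

\smallskip

{\em The class of $c$ is zero.} Its components in $H^1(G,S')$ and $H^1(G,S'')$ both lie in $H_4$. They cannot both be non-zero, since $\dim H_4\le1$. So one component of $c$ is a coboundary and vanishes on $G_L$. By Lemma \ref{split}, there is a linear form $\lambda$ on $S$ that factors through this component and has $\lambda(z)\ne0$. Extend it to $M$. As $\lambda\circ c$ is trivial on $G_L$, Proposition \ref{leading} forces $\alpha=0$. The same Proposition then puts the class of $c$ in $H_2=0$.
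\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{vanish} and \ref{criterion}.
\end{proof}

\begin{Rem}
The splitting of $z$ into two non-zero components is the counterpart of the relation $\gamma_9=\gamma_4+\gamma_5$ used in \cite[\S6.1]{BK2}. It explains why one quadratic extension of $K$ of conductor exponent $4$ is harmless: when $rk_2=0$, a non-zero obstruction would produce two.
\end{Rem}

\appendix

\section{A lemma on local conductors}

For completeness, we prove the standard conductor formula used in \S\ref{Local}.

\begin{lem}\label{cond}
Let $\kappa$ in $L$ satisfy $\ord_\pi(\kappa-1)\ge7$. The conductor exponent of $L(\sqrt{\kappa})/L$ is $4$ if equality holds, and at most $2$ otherwise.
\end{lem}

\begin{proof}
In degree at most $2$, the conductor equals the discriminant \cite[VI, \S3]{Ser}. The generator $(\sqrt\kappa-1)/\pi^j$ is a root of
$$
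x^2+\pi^{5-j}x-(\kappa-1)\pi^{-2j},
$$
whose discriminant is $\pi^{10-2j}\kappa$. If $\ord_\pi(\kappa-1)=7$, take $j=3$. The polynomial is Eisenstein, so the field discriminant has valuation $4$. Otherwise take $j=4$. The polynomial is integral, so the field discriminant divides $\pi^2$.
\end{proof}

\end{document}
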